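\documentclass[a4paper,twoside]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{rems}[prop]{Remarks}
\newtheorem{lab}[prop]{}

\renewcommand{\subset}{\subseteq}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\scrO}{{\mathscr O}}

\title{A short proof of the projective Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ and $M$ be invertible sheaves on a projective $\R$-scheme
$X$, with $M$ ample. Scheiderer's Positivstellensatz says, under some
restrictions on $X$, that $fg^n$ is a sum of squares for all large
$n$ whenever $f$ and $g$ are strictly positive sections of
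$L^{\otimes2}$ and $M^{\otimes2}$. It also allows for semi-algebraic
constraints. We deduce the full theorem from Schm\"udgen's theorem for
polynomials, by means of one explicit identity built on the geometric
series. Totally real divisors, Bertini's theorem, the real spectrum
and local-global principles are no longer needed. The proof works for
every projective $\R$-scheme and arbitrary constraints. In particular
it shows that the original hypotheses on curve components and on
Zariski density are superfluous.
\end{abstract}

\maketitle


\section*{Introduction}

Let $f$ and $g$ be positive definite forms in $\R[x_0,\dots,x_m]$,
with $g$ not constant. Then $fg^n$ is a sum of squares of forms for
all large $n$. For $g=x_0^2+\cdots+x_m^2$ this goes back to Reznick
\cite{Re}. When $\deg(g)$ divides $\deg(f)$, it follows quickly from
Schm\"udgen's theorem \cite{Sm}, as Scheiderer noticed
(\cite{sch:guide} 2.1.8). The general case is due to Scheiderer as
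well. He obtained it in \cite{sch:proj} as an instance of a
Positivstellensatz for sections of invertible sheaves on projective
real varieties (\cite{sch:proj} Thm.~4.1). The purpose of this note is
to give a short proof of that theorem.

We first explain the idea for forms. In \cite{sch:proj} the degree of
$f$ is adjusted by multiplying with an even power of a linear form.
This creates real zeros, which have to be handled by a local-global
principle, and at the end the extra factor has to be cancelled. We
split $f$ into several summands instead. If $\deg(f)=2d$, an
elementary formula produces an identity
$$g^N\>=\>W_0\,x_0^{2d}+\cdots+W_m\,x_m^{2d}$$
in which the forms $W_j$ are \emph{positive definite}. Therefore
$$fg^N\>=\>(fW_0)\,x_0^{2d}+\cdots+(fW_m)\,x_m^{2d}.$$
Each $fW_j$ is positive definite of degree $N\deg(g)$, so we are back
in the case covered by Schm\"udgen's theorem. No zeros have appeared,
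and there is nothing to cancel.

The difference matters most on a general variety $X$. There the
cancellation argument requires a reduced divisor with Zariski dense
real points in a suitable linear system. Such divisors are constructed
in \cite{sch:proj} Thm.~3.5, the other main result of that paper,
which we neither use nor reprove. They need not exist on curves. The
Positivstellensatz was accordingly proved for reduced $X$ without
one-dimensional components, and for constraints that define a Zariski
dense set. Whether these conditions on dimension and density are
necessary was left open (\cite{sch:proj} Rem.~4.4). In our argument
the monomials $x_j^d$ are simply replaced by generators of an
invertible sheaf, and the geometry of $X$ plays no role. So our main
result (Theorem \ref{main}) has none of these hypotheses.

Apart from standard facts on coherent sheaves, the only result quoted
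in its proof is Schm\"udgen's theorem for polynomials. The proof in
\cite{sch:proj} relies on this too, in the form of the archimedean
property. By itself it settles the case where $L$ is a power of $M$
(\cite{sch:proj} Rem.~4.3). The passage to arbitrary $L$, which is the
point of the theorem, is carried out here by Lemma \ref{partition}.

Several earlier works are close to ours. Lemma \ref{partition} is a
version for invertible sheaves of the Basic Lemma of Kuhlmann,
Marshall and Schwartz (\cite{KMS} Lemma 2.1), and of its extension to
several summands, from which Scheiderer derived his local-global
principle (\cite{sch:surf} Sect.~2). Truncated geometric series are a
familiar tool in this subject, see for instance \cite{BW}. Restricting
to the affine open set $g\ne0$, and turning the constraints into
functions there, are steps that we take over from \cite{sch:proj}. For
forms on $\P^m$, Schulze \cite{Sz} has given direct proofs of
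homogeneous versions of the theorems of Schm\"udgen and Putinar. A
recent result of Dritschel, Klep, McCullough and Vol\v ci\v c
\cite{DKMV} on projective modules is related to the affine part of our
proof, and is discussed in Remark \ref{matrix}. What we contribute is
the observation that a partition of unity for the sheaf $L$ reduces
the projective theorem directly to the scalar affine one.

Sect.~\ref{secprelims} fixes notation and states the results that we
quote. The partition of unity is constructed in Sect.~\ref{secpart}.
In Sect.~\ref{secppss} we prove the Positivstellensatz, and we show
that the same device yields the Nichtnegativstellensatz of
\cite{sch:proj} for nonsingular curves and surfaces.


\section{Notations and preliminaries}\label{secprelims}

\begin{lab}\label{signs}
All schemes are separated and of finite type over $\R$. They need not
be reduced. The set $X(\R)$ carries the euclidean topology, and is
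compact if $X$ is projective. For affine $Y$ we put
$\R[Y]=H^0(Y,\scrO_Y)$. Tensor powers of an invertible sheaf $L$ are
written $L^k$ ($k\in\mathbb Z$), and tensor products of sections are
written as ordinary products. Thus a section of $L^2$ times a section
of $L^{-2}$ is a regular function.

Let $f\in H^0(X,L^2)$ and $\xi\in X(\R)$. Near $\xi$ we have $f=as^2$,
where $s$ is a local generator of $L$ and $a$ is a regular function.
The sign of $a(\xi)$ is independent of $s$, and is called the
\emph{sign of $f$ at $\xi$}, as in \cite{sch:proj}. Signs are
multiplicative, and the set where $f\ge0$ is closed in $X(\R)$.
\end{lab}

\begin{lab}\label{affine}
An invertible sheaf $P$ on an affine scheme $Y$ is generated by
finitely many global sections $s_1,\dots,s_m$. At every point of $Y$,
one of them is a local generator. This has two consequences.
\begin{itemize}
\item[(a)]
The section $s_1^2+\cdots+s_m^2$ of $P^2$ is strictly positive on
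$Y(\R)$.
\item[(b)]
There are $v_1,\dots,v_m\in H^0(Y,P^{-2})$ with $\sum_jv_js_j^2=1$.
\end{itemize}
For (b), note that the map of sheaves $(P^{-2})^{\oplus m}\to\scrO_Y$
given by $s_1^2,\dots,s_m^2$ is surjective. Since $Y$ is affine, it is
surjective on global sections.
\end{lab}

\begin{lab}\label{denom}
Let $X$ be projective, let $g$ be a global section of an ample
invertible sheaf $P$, and let $Y=X_g$ be the open subscheme where $g$
does not vanish. Then $Y$ is affine, because some power of $g$ is the
restriction of a linear form under a closed embedding of $X$ into
projective space. For every coherent sheaf $F$ on $X$ the following
hold (\cite{H} Lemma II.5.14).
\begin{itemize}
\item[(a)]
If $b\in H^0(Y,F)$, then $g^kb$ extends to a section of $F\otimes P^k$
on $X$ for all large~$k$.
\item[(b)]
If $c\in H^0(X,F)$ satisfies $c|_Y=0$, then $g^kc=0$ for all
large~$k$.
\end{itemize}
\end{lab}

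Given $H_1,\dots,H_r$ and $e\in\{0,1\}^r$, we abbreviate
$H_1^{e_1}\cdots H_r^{e_r}$ to $H^e$.

\begin{thm}[Schm\"udgen]\label{schm}
Let $Y$ be affine, let $H_1,\dots,H_r\in\R[Y]$, and suppose that
$K=\{\xi\in Y(\R)\colon H_1(\xi)\ge0,\dots,H_r(\xi)\ge0\}$ is compact.
Then every element of $\R[Y]$ that is strictly positive on $K$ is a
finite sum of terms $a^2H^e$, with $a\in\R[Y]$ and $e\in\{0,1\}^r$.
\end{thm}

For a polynomial ring this is \cite{Sm} Cor.~3; see also \cite{BW} or
\cite{Ma} Ch.~6. In general write
$\R[Y]=\R[x_1,\dots,x_d]/(q_1,\dots,q_l)$, lift the data to the
polynomial ring, add the constraints $\pm q_i\ge0$, and reduce the
resulting identity modulo the $q_i$.


\section{Positive partitions of unity}\label{secpart}

On a compact set, the coefficients in \ref{affine}(b) can be made
strictly positive:

\begin{lem}\label{partition}
Let $Y$ be affine, let $K\subset Y(\R)$ be compact, and let $L$ be an
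invertible sheaf on $Y$ generated by the global sections
$s_1,\dots,s_m$. There exist $w_1,\dots,w_m\in H^0(Y,L^{-2})$, all
strictly positive on $K$, such that
$$w_1s_1^2+\cdots+w_ms_m^2\>=\>1.$$
\end{lem}

\begin{proof}
Put $\sigma=\sum_js_j^2$. By \ref{affine}, $\sigma$ is strictly
positive on $Y(\R)$, and there are sections $v_1,\dots,v_m$ and $\tau$
of $L^{-2}$ such that $\sum_jv_js_j^2=1$ and $\tau>0$ on $Y(\R)$.
Scale $\tau$ by a positive constant so that the function $\sigma\tau$
is at most $1$ on $K$. Then $u=1-\sigma\tau\in\R[Y]$ satisfies
$0\le u<1$ on $K$. For $k\ge1$ define
$$w_j\>:=\>(1+u+\cdots+u^{k-1})\,\tau+u^kv_j.$$
Since $(1+u+\cdots+u^{k-1})\,\sigma\tau=1-u^k$, we have
$$\sum_jw_js_j^2\>=\>(1-u^k)+u^k\>=\>1
\qquad\text{and}\qquad
\sigma w_j\>=\>1+u^k(\sigma v_j-1).$$
As $K$ is compact, the functions $\sigma v_j$ are bounded on $K$, and
$u^k\to0$ uniformly on $K$. So for large $k$ all the $\sigma w_j$, and
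hence all the $w_j$, are strictly positive on~$K$.
\end{proof}


\section{Projective Positivstellensatz}\label{secppss}

For invertible sheaves $N_1,\dots,N_r$ and $e\in\{0,1\}^r$ we write
$N^{-e}=\bigotimes_iN_i^{-e_i}$.

\begin{thm}\label{main}
Let $X$ be any projective $\R$-scheme. Consider invertible sheaves
$L,M,N_1,\dots,N_r$ on $X$, of which $M$ is ample, and sections
$h_i\in H^0(X,N_i^2)$. Suppose that $f\in H^0(X,L^2)$ and
$g\in H^0(X,M^2)$ are strictly positive on
$$K\>=\>\bigl\{\xi\in X(\R)\colon h_i(\xi)\ge0\text{ for }
i=1,\dots,r\bigr\}.$$
Then for every sufficiently large $n$ there is an identity
$$fg^n\>=\>\sum_{e\in\{0,1\}^r}t_e\,h^e$$
in $H^0(X,L^2\otimes M^{2n})$, where each $t_e$ is a sum of squares of
global sections of $L\otimes M^n\otimes N^{-e}$.
\end{thm}

\begin{proof}
It is enough to treat even $n$, since odd $n$ are then covered by
replacing $(L,f)$ with $(L\otimes M,fg)$.

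The scheme $Y=X_g$ is affine (\ref{denom}). The set $K$ is compact,
being closed in $X(\R)$, and it lies in $Y(\R)$ because $g>0$ on $K$.
By \ref{affine}(a) we can choose, for each $i$, a sum of squares $p_i$
of sections of $N_i^{-1}$ over $Y$ that is strictly positive on
$Y(\R)$. Then $H_i:=p_ih_i$ lies in $\R[Y]$, and $K$ is the subset of
$Y(\R)$ defined by $H_1\ge0,\dots,H_r\ge0$.

Take generators $s_1,\dots,s_m$ of $L|_Y$, and let $w_1,\dots,w_m$ be
as in Lemma \ref{partition}. Then
\begin{equation}\label{split}
f|_Y\>=\>(fw_1)\,s_1^2+\cdots+(fw_m)\,s_m^2.
\end{equation}
Each $fw_j$ is an element of $\R[Y]$ that is strictly positive on $K$.
By Theorem \ref{schm} it is a sum of terms $a^2H^e=a^2p^eh^e$ with
$a\in\R[Y]$. Here $p^e$ is a sum of squares of sections of $N^{-e}$
over $Y$. Substituting into \eqref{split} and expanding, we get a
finite sum
\begin{equation}\label{onY}
f|_Y\>=\>\sum_\nu b_\nu^2\,h^{e(\nu)},\qquad e(\nu)\in\{0,1\}^r,\quad
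b_\nu\in H^0\bigl(Y,L\otimes N^{-e(\nu)}\bigr).
\end{equation}

It remains to clear denominators. By \ref{denom}(a) there is $k$ such
that every $g^kb_\nu$ extends to a section $c_\nu$ of
$L\otimes M^{2k}\otimes N^{-e(\nu)}$ on $X$. The section
$fg^{2k}-\sum_\nu c_\nu^2h^{e(\nu)}$ restricts to zero on $Y$. So
\ref{denom}(b) gives
$$fg^{2k+2l}\>=\>\sum_\nu(g^lc_\nu)^2\,h^{e(\nu)}$$
on $X$ for all large $l$. This is the required identity for $n=2k+2l$.
\end{proof}

\begin{rems}
\hfil

1.\
Theorem \ref{main} contains \cite{sch:proj} Thm.~4.1. The latter has
the same conclusion, but assumes in addition that $X$ is reduced and
has no one-dimensional irreducible component, that the $h_i$ are
regular sections, and that $K$ is Zariski dense in $X$.
\smallskip

2.\
The theorem carries over to any real closed subfield $R$ of $\R$, by
Tarski's transfer principle. Indeed, the hypotheses persist under base
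extension from $R$ to $\R$. For fixed $n$, the conclusion asserts the
solvability of a finite system of polynomial equations over $R$, since
the number of squares needed for $t_e$ is at most
$\dim H^0(X,L\otimes M^n\otimes N^{-e})$.
\end{rems}

\begin{rem}\label{matrix}
Let $Y$ be a nonsingular irreducible affine surface with $Y(\R)$
compact. It is shown in \cite{DKMV} Prop.~3.6 that a quadratic form on
a finitely generated projective $\R[Y]$-module is a sum of squares of
linear forms, provided it is positive definite on all real fibres. The
proof adds a complementary module and invokes the matrix
Positivstellensatz of Scherer and Hol \cite{SH}. That argument is not
special to surfaces, and in rank one it offers another way to the
unconstrained case of \eqref{onY}. The projective theorem is not
considered in \cite{DKMV}. Lemma \ref{partition} lets us do without
the matrix Positivstellensatz.
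\end{rem}

The case without constraints reads as follows.

\begin{cor}\label{unconstr}
Let $L$ and $M$ be invertible sheaves on a projective $\R$-scheme $X$,
with $M$ ample, and let $f\in H^0(X,L^2)$ and $g\in H^0(X,M^2)$ be
strictly positive on $X(\R)$. For all large $n$, both $fg^n$ and $g^n$
are sums of squares, of global sections of $L\otimes M^n$ and of $M^n$
respectively.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $r=0$, to $(L,f)$ and to $(\scrO_X,1)$.
\end{proof}

For $X=\P^m$ we recover the statement on forms from the introduction.
The assertion about odd powers of $g$ is used in \cite{BBKPRS}
Sect.~2, where it is quoted for totally real varieties that are smooth
curves or have dimension at least two. We see that it holds on
singular and reducible curves as well.

The sections $w_j$ in \eqref{split} do not depend on $f$, so this
identity is also useful when $f$ has zeros. It reduces the
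Nichtnegativstellensatz of \cite{sch:proj} to the following affine
theorem of Scheiderer (\cite{sch:surf} Cor.~3.4): if $Y$ is a
nonsingular irreducible affine surface with $Y(\R)$ compact, then
every element of $\R[Y]$ that is nonnegative on $Y(\R)$ is a sum of
squares. The same is then true for a curve $Y$ with these properties,
as one sees by passing to $Y\times C$, with $C$ the unit circle, and
restricting to $Y\times\{(1,0)\}$.

\begin{thm}[\cite{sch:proj} Thm.~4.11]\label{nns}
In Corollary \ref{unconstr}, suppose that $X$ is connected and
nonsingular of dimension one or two, and has a real point. Then the
conclusion remains valid if $f$ is merely nonnegative on $X(\R)$.
\end{thm}

\begin{proof}
The affine scheme $Y=X_g$ is nonsingular and irreducible, and
$Y(\R)=X(\R)$ is compact. Form \eqref{split} with $K=Y(\R)$. The
functions $fw_j$ are nonnegative on $Y(\R)$, so they are sums of
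squares in $\R[Y]$ by the result just quoted. Hence \eqref{onY} holds
with $r=0$. Clearing denominators as in the proof of Theorem
\ref{main} gives the claim for large even $n$, and the same argument
for $fg$ gives it for large odd~$n$.
\end{proof}


\end{document}
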